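# The confluent hypergeometric and sine kernel determinants on any number of large intervals: the constant term and the full expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large gap asymptotics of the confluent hypergeometric process on $n+1$ intervals, one of which contains the singular point. For every $n$ and every such configuration we find the coefficient of $\log s$, the constant term and the $1/s$ term, and we prove an expansion to all orders. No Diophantine or ergodicity assumption is needed. For the sine kernel this proves a formula conjectured by Fahs and Krasovsky. We also prove the identity $\hat{\mathcal L}_p=2$ conjectured by Xu, Zhang and Zhao.

## 1. Introduction

Fix $\alpha>-1/2$ and $\beta=i\kappa$ with $\kappa\in\mathbb R$. Put $w(x)=|2x|^{2\alpha}e^{\pi\kappa\operatorname{sgn}x}$ and
$$u(x)=\frac{\Gamma(1+\alpha+\beta)}{\Gamma(1+2\alpha)}\,w(x)^{1/2}e^{-ix}\,{}_1F_1(1+\alpha+\beta;1+2\alpha;2ix).$$
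The confluent hypergeometric kernel is
$$K(x,x')=\frac{u(x)\overline{u(x')}-\overline{u(x)}u(x')}{2\pi i(x-x')}.$$
For $\alpha=\beta=0$ it is the sine kernel. We study the gap probability $F(s\Sigma)=\det(1-K|_{s\Sigma})$ as $s\to+\infty$, where
$$\Sigma=\bigcup_{j=0}^n(a_j,b_j),\qquad a_0<b_0<\dots<a_m<0<b_m<\dots<a_n<b_n .$$
For fixed $n$ and $m$, these configurations form an open convex cone $\mathcal C\subset\mathbb R^{2n+2}$.

### Previous results

Let $G$ be the Barnes function, and put
$$c_*=\tfrac1{12}\log2+3\zeta'(-1),\qquad \mathcal G=\log\frac{G(1+2\alpha)}{G(1+\alpha+\beta)G(1+\alpha-\beta)} .$$
Deift, Krasovsky and Vasilevska [DKV, Theorem 1] proved that
$$\log F((-s,s))=-\frac{s^2}2+2\alpha s-\Big(\frac14+\alpha^2+\kappa^2\Big)\log s-2\alpha^2\log 2+c_*+\mathcal G+O(s^{-1}).\tag{1.1}$$
For the sine kernel, the Widom–Dyson constant $c_*$ had been established in [Kr, Eh, DIKZ].

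For several intervals the best known results are the following.

- **Sine kernel, any $n$.** After work of Widom [W], Deift, Its and Zhou [DIZ] found the $s^2$ term and the theta-function oscillation. Their coefficient of $\log s$ is an unevaluated time average. The remainder is $o(\log s)$ in general. Under a Diophantine condition it is an undetermined constant plus $O(1/s)$.
- **Sine kernel, $n=1$.** Fahs and Krasovsky [FK] evaluated the coefficient of $\log s$ and the constant. In a footnote to the remark after their Theorem 1 they conjectured a formula for all $n$.
- **General $\alpha,\beta$.** Xu, Zhang and Zhao [XZZ] extended the results of [DIZ]. Their formula contains an undetermined constant and, for each endpoint $r$, an integral $\int^s\mathcal L(r,V(t))\,dt/t$. They showed that $\mathcal L$ has mean $2$ when $n=1$. They left open both this identity for larger $n$ and the constant [XZZ, Remark 2.8].

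We settle these questions for all $n$ and continue the expansion to all orders.

The idea of differentiating in the endpoints and then separating the intervals is from [FK]. The use of the Szegő kernel and Rauch's formulas for the model problem follows Kitaev and Korotkin [KK]. Related identities were used for multi-cut Hankel determinants in [CFWW]. The key point here is that Fay's identity makes the oscillating terms exact derivatives in $s$ and in all the endpoints simultaneously, so no small divisors appear.

## 2. Results

Let $\partial\Sigma$ be the set of endpoints and $E=\mathbb R\setminus\overline\Sigma$. Let $y(z)=\prod_{r\in\partial\Sigma}(z-r)^{1/2}\sim z^{n+1}$ be analytic off $\overline\Sigma$. This defines the first sheet of a hyperelliptic surface of genus $n$. Subscripts $\pm$ denote boundary values on $\Sigma$ from above and below.

Let $A_j$ be a counterclockwise loop around $[a_j,b_j]$ on the first sheet. For $j\ne m$, let $B_j$ run on the first sheet along the components of $E$ from $0$ to $a_j$, and return on the second sheet. Thus
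$$\oint_{B_j}\mu=2\int_0^{a_j}\mathbf 1_E\,\mu$$
when $\mu$ is a rational multiple of $dz/y$. The cycles $(A_j,B_j)_{j\neq m}$ form a canonical basis. Vectors in $\mathbb C^n$ are indexed by $j\ne m$.

Define differentials $dg$, $\omega_j$ and $\eta$ as follows. In each case the numerator has real coefficients.

- $dg=p\,dz/y$, where $p$ is monic of degree $n+1$ and $\oint_{A_j}dg=0$ for all $j$. We normalize the primitive by $g(z)=z-\gamma_0/z+O(z^{-2})$, which also defines $\gamma_0$.
- $\omega_j=P_j\,dz/(2\pi i\,y)$, where $\deg P_j<n$ and $\oint_{A_k}\omega_j=\delta_{jk}$ for $j,k\neq m$.
- $\eta=q\,dz/y$, where $\oint_{A_j}\eta=0$ for $j\ne m$ and
$$q(z)=\kappa z^n+q_{n-1}z^{n-1}+\dots+q_0+\frac{i\alpha y_+(0)}{z}.$$

Put $\tau_{jk}=\oint_{B_k}\omega_j$ and $\theta(\mu)=\sum_{\nu\in\mathbb Z^n}e^{i\pi\nu\cdot\tau\nu+2\pi i\nu\cdot\mu}$, with $\theta=1$ if $n=0$. Since $\tau$ is purely imaginary, Poisson summation shows that $\theta>0$ on $\mathbb T^n=\mathbb R^n/\mathbb Z^n$. Finally, put
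$$\Omega_j=\frac1{2\pi}\oint_{B_j}dg,\qquad V_j=s\Omega_j+\frac1{2\pi}\oint_{B_j}\eta,\qquad \gamma_1=\kappa\operatorname{Re}g_+(0)-\alpha\operatorname{Im}g_+(0),$$
$$\ell_0=\lim_{x\downarrow0}\Big(\operatorname{Im}\int_{b_m}^x\eta_+-\alpha\log x\Big),\qquad \ell_\infty=\lim_{x\to+\infty}\Big(\int_{b_m}^x\mathbf 1_E\,\eta-\kappa\log x\Big).$$
Taking $(a_0,b_0)$ as the reference interval for the cycles, as in [DIZ, XZZ], amounts to a $GL_n(\mathbb Z)$ change of coordinates on $\mathbb T^n$.

**Theorem 1.** There are smooth functions $F_k$ on $\mathcal C\times\mathbb T^n$ such that, for every $M\ge0$ and uniformly for $\Sigma$ in compact subsets of $\mathcal C$,
$$\begin{aligned}\log F(s\Sigma)={}&-\gamma_0s^2-2\gamma_1s-\Big(\frac{n+1}4+\alpha^2-\beta^2\Big)\log s+\log\frac{\theta(V)}{\theta(0)}+C\\&+\sum_{k=1}^M\frac{F_k(\Sigma,V)}{s^k}+O(s^{-M-1}).\end{aligned}$$
The constant is
$$\begin{aligned}C={}&(n+1)c_*+\mathcal G-(\alpha^2-\beta^2)\log2+\alpha\ell_0+\kappa\ell_\infty\\&+\frac14\sum_{j<k}\log\big[(a_k-a_j)(b_k-b_j)\big]-\frac18\sum_{r\in\partial\Sigma}\log|p(r)|,\end{aligned}$$
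and the first correction is
$$F_1=\sum_{r\in\partial\Sigma}\frac1{p(r)}\Big(\frac{P(r)\cdot\nabla\log\theta(V)}{16\pi}-\frac{q(r)}8\Big).$$

The sine kernel is translation invariant and has $\eta=0$. This gives the conjecture of [FK].

**Corollary 2.** For the sine kernel and any $n+1$ bounded intervals with disjoint closures,
$$\begin{aligned}\log F(s\Sigma)={}&-\gamma_0s^2-\frac{n+1}4\log s+\log\frac{\theta(s\Omega)}{\theta(0)}+\frac14\sum_{j<k}\log\big[(a_k-a_j)(b_k-b_j)\big]\\&-\frac18\sum_{j=0}^n\log|p(a_j)p(b_j)|+(n+1)c_*+O(s^{-1}).\end{aligned}$$

In our notation, with $\mathbf u_r=\int_\infty^r\omega$, the function $\mathcal L$ of [XZZ] is
$$\mathcal L(r,\mu)=\frac{\prod_j(r-a_j)+\prod_j(r-b_j)}{p(r)}\cdot\frac{\theta(0)^2\,\theta(\mathbf u_r+\mu)\,\theta(\mathbf u_r-\mu)}{\theta(\mu)^2\,\theta(\mathbf u_r)^2}.$$

**Proposition 3.** For all $r\in\partial\Sigma$ and $\mu\in\mathbb T^n$,
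$$\mathcal L(r,\mu)=2-(\Omega\cdot\nabla)\,\frac{P(r)\cdot\nabla\log\theta(\mu)}{\pi p(r)} .$$
Hence $\mathcal L(r,\cdot)$ has mean $2$ over the torus, and also along every orbit $\mu+t\Omega$.

**Plan.** Section 3 collects identities on the surface. Sections 4–6 compute all first derivatives of $\log F(s\Sigma)$. Section 7 integrates them up to a constant independent of $\Sigma$, and Section 8 evaluates that constant.

We write $\sigma_1,\sigma_2,\sigma_3$ for the Pauli matrices and $X^{(1)},X^{(2)}$ for the columns of a matrix $X$. For $\mathbf a,\mathbf b\in\mathbb C^2$ we write $\langle \mathbf a,\mathbf b\rangle=\det(\mathbf a,\mathbf b)$.

## 3. Identities on the Riemann surface

### 3.1 Two classical formulas

Put $\varepsilon_r=1$ if $r$ is some $b_j$, and $\varepsilon_r=-1$ if $r$ is some $a_j$. Define
$$\chi(z)=\prod_r(z-r)^{\varepsilon_r/4},\qquad \mathcal A(z)=\int_{a_m}^z\omega,\qquad \Phi(\mathbf u)=\frac{\theta(0)\,\theta(V+\mathbf u)}{\theta(V)\,\theta(\mathbf u)},\qquad\Theta=\log\theta(V).$$
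Here $\chi(\infty)=1$, and $\chi_+=i\chi_-$ on $\Sigma$. The function $\chi^2$ is meromorphic on the surface and has opposite signs on the two sheets. For two points $z,z'$, write $\varrho=\chi(z)/\chi(z')$, $\mathcal A=\mathcal A(z)$ and $\mathcal A'=\mathcal A(z')$.

Let $\mathsf E$ be the prime form and $\mathsf B$ the normalized fundamental bidifferential. Thus $\mathsf B$ is symmetric, and its only singularity is $d\zeta\,d\zeta'/(\zeta-\zeta')^2$ on the diagonal, in any local coordinate $\zeta$. Its $A$-periods vanish, and $\oint_{B_j}\mathsf B(\cdot,z')=2\pi i\,\omega_j(z')$.

The hyperelliptic Szegő kernel formula [Fay, p. 13] reads
$$\frac{\theta(\mathcal A-\mathcal A')^2}{\theta(0)^2\,\mathsf E(z,z')^2}=\frac{(\varrho+\varrho^{-1})^2}4\,\frac{dz\,dz'}{(z-z')^2}.\tag{3.1}$$
The characteristic attached to the partition $\{a_j\}\cup\{b_j\}$ is zero in our basis. Indeed, the points $\mathcal A(a_j)$, $j\ne m$, are odd half-periods, so their sum is the vector of Riemann constants [FaKr, VII.1].

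Combining (3.1) with Fay's identity [Fay, Corollary 2.12] gives, for every real vector $V$,
$$\frac{(\varrho+\varrho^{-1})^2}4\,\Phi(\mathcal A-\mathcal A')\,\Phi(\mathcal A'-\mathcal A)\,\frac{dz\,dz'}{(z-z')^2}=\mathsf B(z,z')+\sum_{j,k}\partial_j\partial_k\Theta\;\omega_j(z)\omega_k(z').\tag{3.2}$$

### 3.2 The phase

The period conditions force $p$ to have exactly one zero in each $(a_j,b_j)$. Hence $g'>0$ on $E$ and $\operatorname{Im}g_+\ge0$ on $\Sigma$. By the maximum principle,
$$\operatorname{Im}g(z)\ge\operatorname{Im}z\qquad(\operatorname{Im}z>0).\tag{3.3}$$

With $\varsigma=\operatorname{sgn}\operatorname{Re}z$, put $\xi(z)=z+\kappa\log(2\varsigma z)-\pi\alpha\varsigma/2$ and
$$\psi(z)=\int_\infty^z\Big(s\,dg+\eta-\big(s+\tfrac\kappa z\big)dz\Big)=\frac{\psi_1}z+O(z^{-2}),\qquad \varphi(z)=\xi(sz)+\psi(z).$$
The integrand is regular at $\infty$ and has zero $A_j$-period for $j\neq m$. So $\psi$ is single-valued off $\overline\Sigma$. Moreover $d\varphi=s\,dg+\eta$ and $\varphi(\bar z)=\overline{\varphi(z)}$. As $z\to0$ in the upper half-plane, $\varphi=i\alpha\log z+O(1)$.

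On $\Sigma\setminus\{0\}$ the form $d\varphi_+$ is purely imaginary. When $z$ passes above $0$ from left to right, $\operatorname{Re}\psi$ increases by $\pi\alpha$ and $\operatorname{Re}\xi$ decreases by $\pi\alpha$. Hence there are real numbers $\phi_j=\varphi(a_j)=\varphi(b_j)$ with
$$\varphi_++\varphi_-=2\phi_j\ \text{ on }(a_j,b_j),\qquad V_j=\frac{\phi_j-\phi_m}\pi .$$
Letting $z\to+\infty$ gives $\phi_m=sg(b_m)-\ell_\infty+\kappa\log(2s)-\pi\alpha/2$.

Near $r\in\{a_j,b_j\}$ we use the local coordinate $t=\sqrt{\varepsilon_r(z-r)}$, with $\operatorname{Re}t>0$ on the first sheet. For a differential $\mu$, let $\mu[r]$ be the value of $\mu/(\varepsilon_r\,dt)$ at $t=0$. Write
$$\lambda=\varepsilon_r(\varphi-\phi_j)=c_rt\,\big(1+d_rt^2+O(t^4)\big).$$
Then $\lambda$ is odd in $t$, and for large $s$
$$c_r=d\varphi[r]=2\,|sp(r)+q(r)|\prod_{r'\ne r}|r-r'|^{-1/2}.\tag{3.4}$$
We also put
$$D_r=\omega[r]\cdot\nabla,\qquad \vartheta_r=\frac{D_r^2\theta(0)}{\theta(0)},\qquad k_r=\sum_{r'\ne r}\frac{\varepsilon_{r'}}{r-r'},$$
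$$\mathcal S=-\gamma_0s^2-2\gamma_1s+\alpha\ell_0+\kappa\ell_\infty .$$
When $r$ is fixed we write $\varepsilon=\varepsilon_r$ and $c=c_r$.

### 3.3 Variational formulas

**Lemma 4.** At infinity on the first sheet, $\omega=\big(\frac{\Omega}{2i}z^{-2}+O(z^{-3})\big)dz$. Moreover,
$$\partial_s\mathcal S=2\psi_1,\qquad\partial_r\mathcal S=-\frac{\varepsilon c^2}4,\qquad\partial_rV=\frac{i\varepsilon c}2\,\omega[r],\tag{3.5}$$
$$\partial_r\log\frac{\theta(V)}{\theta(0)}=\frac{i\varepsilon c}2D_r\Theta+\frac\varepsilon4\Big(\frac{D_r^2\theta(V)}{\theta(V)}-\vartheta_r\Big),\tag{3.6}$$
$$\partial_r\log c_{r'}=\frac{\varepsilon c}{2c_{r'}}\mathsf B[r,r']\quad(r'\ne r),\qquad \partial_r\log c_r=\frac\varepsilon2\Big(3d_r+\frac{k_r}2-\vartheta_r\Big).\tag{3.7}$$

*Proof.* Suppose $h$ is analytic off $\overline\Sigma$, with $h_++h_-=2h_j$ constant on $(a_j,b_j)$. Let $\mu$ be one of $\omega_k,\eta,d\varphi$. Then $(h-h_j)\mu$ has no jump on $(a_j,b_j)$. Shrinking a large circle gives
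$$\frac1{2\pi i}\oint_{|z|\gg1}(h-h_m)\mu=\sum_j\sum_{x\in[a_j,b_j]}\operatorname{Res}_x(h-h_j)\mu+\sum_{j\ne m}\frac{h_j-h_m}{2\pi i}\oint_{A_j}\mu .$$

The choice $(h,\mu)=(g,\omega_k)$ gives the expansion of $\omega$. The choice $(g,\eta)$ gives $\eta=(\kappa/z+\gamma_1/z^2+\dots)dz$. Hence $\psi_1=-s\gamma_0-\gamma_1=\frac12\partial_s\mathcal S$.

Now take $(h,\mu)=(\partial_r\psi,d\varphi)$, so that $h_j=\partial_r\phi_j$. At fixed $z$ we have $\partial_rt=-\varepsilon/(2t)$, so the residue at $r$ is $-\varepsilon c^2/4$. The residue at $0$ is $-\alpha\,\partial_r(s\operatorname{Im}g_+(0)+\ell_0)$, and there are no other poles. The left side is $s\,\partial_r\psi_1-\kappa\,\partial_r\phi_m$. Therefore
$$-\frac{\varepsilon c^2}4=\partial_r\big(s\psi_1-\kappa\phi_m+\alpha s\operatorname{Im}g_+(0)+\alpha\ell_0\big)=\partial_r\mathcal S .$$

Next let $\mu=\omega_j$ or $\mu=d\varphi$. Its principal parts, and its $A_k$-periods for $k\ne m$, do not depend on $\Sigma$. So $\partial_r\mu$ has zero $A$-periods, and its only pole is at $r$, with principal part $\mu[r]\,dt/(2t^2)$. This gives Rauch's formula
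$$\partial_r\mu=\frac\varepsilon2\,\mu[r]\,\mathsf B[\cdot,r].\tag{3.8}$$
Taking $B$-periods gives the formula for $\partial_rV$, and also $\partial_r\tau_{jk}=\pi i\varepsilon\,\omega_j[r]\omega_k[r]$. Differentiating the theta series at a fixed argument then gives $\partial_r\theta=\frac\varepsilon4D_r^2\theta$, and (3.6) follows.

Evaluating (3.8) at $r'$ gives the first formula in (3.7). For the second, let $z'\to r$ in (3.2) with $V=0$. This gives
$$\mathsf B[\cdot,r]=\big(t^{-2}+\tfrac12k_r-\vartheta_r+O(t^2)\big)\,\varepsilon\,dt.$$
Now compare (3.8) with $\partial_r\lambda=-\frac{\varepsilon c}{2t}+(\partial_rc-\frac32\varepsilon c\,d_r)\,t+O(t^3)$. ∎

**Proof of Proposition 3.** Multiply (3.2) by $z'^2/dz'$ and let $z'\to\infty$ on the first sheet. The term $\mathsf B$ becomes the differential with zero $A$-periods whose only pole is at that point, with principal part $dz$. This differential is $\frac12(dz+dg)$. With $\mathbf u=\int_\infty^z\omega$, Lemma 4 gives
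$$\frac{(\chi+\chi^{-1})^2}4\,\Phi(\mathbf u)\Phi(-\mathbf u)\,dz=\frac{dz+dg}2+\frac1{2i}(\Omega\cdot\nabla)(\omega\cdot\nabla)\Theta .\tag{3.9}$$
Multiply by $4y/(p\,dz)$ and let $z\to r$. Since $y(\chi^2+\chi^{-2})=\prod(z-a_j)+\prod(z-b_j)$, the result is the stated identity. ∎

## 4. The Riemann–Hilbert problem

### 4.1 The differential equation

Let $f=(\bar u,u)^T$. Continue $f$ and $w$ analytically to the half-planes $\pm\operatorname{Re}z>0$. Then $f=w^{1/2}\hat f$ with $\hat f$ entire. Kummer's transformation and the contiguous relations for ${}_1F_1$ give
$$f'=(-i\sigma_3+\Lambda/z)f,\qquad \Lambda_{22}=-\Lambda_{11}=\beta,\quad\Lambda_{12}\Lambda_{21}=\alpha^2-\beta^2,\tag{4.1}$$
with the same constant matrix $\Lambda$ in both half-planes.

In each closed half-plane, (4.1) has a canonical fundamental solution
$$\Psi(z)=\big(I+\Psi_1/z+O(z^{-2})\big)e^{-i\xi(z)\sigma_3},\qquad\det\Psi=1.$$
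Substituting into (4.1) gives $i\operatorname{tr}\sigma_3\Psi_1=\alpha^2+\kappa^2$. On the real line $u(x)=e^{i\xi(x)}+O(1/x)$ by [DLMF, 13.7.2]. Hence $f=\Psi^{(1)}+\Psi^{(2)}$.

In the upper half-plane, $w^{1/2}e^{i\xi}=(-2iz)^{\alpha+\beta}e^{iz}$ is analytic. So is $\Psi^{(2)}e^{-i\xi}$, because the recessive solution of (4.1) is unique up to a factor. In the same way, $w^{1/2}e^{-i\xi}$ and $\Psi^{(1)}e^{i\xi}$ are analytic in the lower half-plane.

From now on, $f,\hat f,w,\Psi$ are evaluated at $s$ times their argument.

### 4.2 Differential identities

We have $F(s\Sigma)=\det(1-K_s)$ on $L^2(\Sigma)$, where
$$K_s(x,x')=\frac{\langle f(x'),f(x)\rangle}{2\pi i(x-x')}.$$
The operator $1-K_s$ is invertible on $L^2(\Sigma)$. Indeed, $0\le K_s\le1$ on $L^2(\mathbb R)$, because $K$ is a Hermitian correlation kernel [BO]. If $h\in L^2(\Sigma)$ had eigenvalue $1$, then $K_sh$ would therefore vanish off $\Sigma$. But $K_sh$ is $w^{1/2}$ times an entire function, so $h=0$.

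Following [IIKS], put $\mathbf F=(1-K_s)^{-1}f$. This is also $w^{1/2}$ times an entire function. Define a matrix $Y=I+Y_1/z+O(z^{-2})$ by
$$Y(z)\mathbf a=\mathbf a-\frac1{2\pi i}\int_\Sigma\frac{\mathbf F(x)\langle f(x),\mathbf a\rangle}{x-z}\,dx\qquad(\mathbf a\in\mathbb C^2).\tag{4.2}$$
Then $Yf=\mathbf F$. On $\Sigma$ we have $Y_+\mathbf a=Y_-\mathbf a-\langle f,\mathbf a\rangle\mathbf F$. Near each endpoint, $Y=O(\log|z-r|)$.

Since $\Lambda$ is traceless, (4.1) gives $2\pi\,\partial_sK_s(x,x')=f_1(x)f_2(x')+f_2(x)f_1(x')$. The resolvent kernel is $\langle\mathbf F(x'),\mathbf F(x)\rangle/(2\pi i(x-x'))$. The standard formulas for derivatives of Fredholm determinants [IIKS, TW] therefore give
$$\partial_s\log F(s\Sigma)=i\operatorname{tr}\sigma_3Y_1,\qquad \partial_r\log F(s\Sigma)=-\frac{\varepsilon_r}{2\pi i}\langle\mathbf F(r),\mathbf F'(r)\rangle.\tag{4.3}$$
The first identity is the one used in [XZZ].

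### 4.3 Normalization

Let $S^\pm=\{\operatorname{Re}z\in\Sigma,\ \pm\operatorname{Im}z>0\}$. Put $Z=\begin{pmatrix}1&0\\1&1\end{pmatrix}$ in $S^+$, $Z=\begin{pmatrix}1&1\\0&1\end{pmatrix}$ in $S^-$, and $Z=I$ elsewhere. Define
$$T=Y\Psi Z\,e^{i\varphi\sigma_3}.$$

**Jumps.** By §4.1, $T$ has no jump on the imaginary axis. On $\Sigma\setminus\{0\}$,
$$Y(\Psi^{(1)}+\Psi^{(2)})\ \text{has no jump},\qquad (Y\Psi^{(2)})_+=-(Y\Psi^{(1)})_-.\tag{4.4}$$
Hence
$$T_+=T_-\begin{pmatrix}0&-e^{-2i\phi_j}\\e^{2i\phi_j}&0\end{pmatrix}\quad\text{on }(a_j,b_j).\tag{4.5}$$
The remaining jumps lie on the vertical rays $r\pm i\mathbb R_+$. They are triangular with unit diagonal, and the off-diagonal entry has modulus $e^{\mp2\operatorname{Im}\varphi}$.

**Behaviour at $0$.** We show that $T$ is bounded there. Let $\mathbf b=w^{1/2}\Psi^{(2)}$ in the upper half-plane and $\mathbf b=-w^{1/2}\Psi^{(1)}$ in the lower one. By (4.4), $Y\mathbf b$ is analytic in a punctured neighbourhood of $0$.

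The eigenvalues of $\Lambda$ are $\pm\alpha$ and $\alpha>-1/2$, so $\mathbf b=o(1/z)$. Also $\langle\hat f(z),\mathbf b(z)\rangle=1$, which gives
$$\langle\hat f(x),\mathbf b(z)\rangle=1+O\big(|x-z|\,|\mathbf b(z)|\big).$$
By (4.2), $Y\mathbf b$ is $O(|\mathbf b|)$ plus a Cauchy transform of $w$ times an entire function. Thus $Y\mathbf b=o(1/z)$, and the singularity is removable.

The columns of $Y\Psi Z$ are therefore $\mathbf F=O(|z|^\alpha)$ and $\pm w^{-1/2}Y\mathbf b=O(|z|^{-\alpha})$. Since $|e^{\pm i\varphi}|\asymp|z|^{-\alpha}$ in $S^\pm$, the matrix $T$ is bounded.

**Behaviour at $\infty$.** We have $T=I+T_1/z+O(z^{-2})$ with $T_1=Y_1+\Psi_1/s+i\psi_1\sigma_3$. By (4.3) and (3.5),
$$\partial_s\log F(s\Sigma)=\partial_s\mathcal S-\frac{\alpha^2+\kappa^2}s+i\operatorname{tr}\sigma_3T_1.\tag{4.6}$$

## 5. Asymptotic solution

### 5.1 The global parametrix

Let $N$ be analytic off $\overline\Sigma$, with the jumps (4.5), with $N(\infty)=I$, and with $N=O(|z-r|^{-1/4})$ at the endpoints. By Liouville's theorem, $N$ is unique and $\det N=1$. For $z,z'$ on the first sheet we claim that
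$$N(z')^{-1}N(z)=\begin{pmatrix}\frac{\varrho+\varrho^{-1}}2\,\Phi(\mathcal A'-\mathcal A)&-e^{-2i\phi_m}\frac{\varrho-\varrho^{-1}}{2i}\,\Phi(\mathcal A'+\mathcal A)\\[4pt] e^{2i\phi_m}\frac{\varrho-\varrho^{-1}}{2i}\,\Phi(-\mathcal A'-\mathcal A)&\frac{\varrho+\varrho^{-1}}2\,\Phi(\mathcal A-\mathcal A')\end{pmatrix}.\tag{5.1}$$

The right side has no poles, by (3.1) applied with $z$ on either sheet. It equals $I$ at $z=z'$. It has the jumps (4.5), because on $(a_j,b_j)$
$$\varrho_+=i\varrho_-,\qquad\mathcal A_++\mathcal A_-\equiv\tau_j\pmod{\mathbb Z^n},\qquad\Phi(\mathbf u+\tau_j)=e^{-2\pi iV_j}\Phi(\mathbf u).$$
Here $\tau_j$ is the $j$-th column of $\tau$, with $\tau_m=0$ and $V_m=0$. Taking $z'=\infty$ proves that $N$ exists, and uniqueness then proves (5.1).

Fix $r\in\{a_j,b_j\}$. Put $\Pi=I$ if $r=b_j$, and $\Pi=\sigma_1$ if $r=a_j$. Define a vector function $v=v^r$ near $t=0$ by
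$$Ne^{-i\phi_j\sigma_3}\Pi=t^{-1/2}\big(v(-t),v(t)\big)e^{i\pi\sigma_3/4},\qquad\operatorname{Re}t>0.\tag{5.2}$$
The jump (4.5) says that $v$ is continuous across $\operatorname{Re}t=0$. Since $v$ is bounded, it is analytic: $v=\sum_k v_kt^k$. Let $v_{\rm ev}$ and $v_{\rm od}$ be its even and odd parts. From $\det N=1$ we get $\langle v_{\rm ev},v_{\rm od}\rangle=\varepsilon t/2$.

**Lemma 5.** We have
$$\langle v_0,v_1\rangle=\frac\varepsilon2,\qquad\langle v_0,v_2\rangle=\frac\varepsilon2D_r\Theta,\qquad\langle v_0,v_3\rangle=\frac\varepsilon4\Big(\frac{k_r}2+\frac{D_r^2\theta(V)}{\theta(V)}-\vartheta_r\Big),\tag{5.3}$$
$$\frac{\langle v_0^r,v_0^{r'}\rangle^2}{(r-r')^2}=-\frac14\big(\mathsf B[r,r']+D_rD_{r'}\Theta\big)\qquad(r'\ne r),\tag{5.4}$$
$$(v_0)_1(v_0)_2=\frac14\big(\partial_sc_r-i\,\partial_sD_r\Theta\big).\tag{5.5}$$

*Proof.* The $(2,2)$ entry of (5.1) is
$$\langle N^{(1)}(z'),N^{(2)}(z)\rangle=\tfrac12(\varrho+\varrho^{-1})\,\Phi(\mathcal A-\mathcal A').$$
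Insert (5.2) and let one of the two points tend to $r$. This gives
$$\langle v_0,v(t)\rangle=\frac{\varepsilon t}2\prod_{r'\ne r}\Big(\frac{z-r'}{r-r'}\Big)^{\varepsilon\varepsilon_{r'}/4}\;\Phi\Big(\varepsilon\int_r^z\omega\Big).$$
The product is $1+k_rt^2/4+O(t^4)$, and $\varepsilon\int_r^z\omega=\omega[r]\,t+O(t^3)$. Expanding in $t$ gives (5.3).

The left side of (3.2) equals
$$\langle N^{(1)}(z'),N^{(2)}(z)\rangle\,\langle N^{(1)}(z),N^{(2)}(z')\rangle\,\frac{dz\,dz'}{(z-z')^2}.$$
Since $dz=2t\,\varepsilon\,dt$, evaluating at $(r,r')$ gives (5.4).

The left side of (3.9) equals $N_{11}N_{22}\,dz$. Evaluating at $r$ and using $dg[r]=\partial_sc_r$ gives (5.5). ∎

### 5.2 The local parametrices

Fix a small $\delta>0$. In the disc $|z-r|\le\delta$, define $W$ in terms of Hankel functions by
$$W\Pi=\sqrt{\frac{\pi\lambda}{2t}}\;\big(v_{\rm ev},\,iv_{\rm od}\big)\begin{pmatrix}H_0^{(2)}(\lambda)&H_0^{(1)}(\lambda)\\H_1^{(2)}(\lambda)&H_1^{(1)}(\lambda)\end{pmatrix}.$$
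The Wronskian formula gives $\det W=1$. The sum of the columns is
$$W^{(1)}+W^{(2)}=\sqrt{2\pi\lambda/t}\,\big(J_0(\lambda)v_{\rm ev}+iJ_1(\lambda)v_{\rm od}\big).\tag{5.6}$$
This is even in $t$, so it has no jump. The relation $H_\nu^{(1)}(e^{i\pi}\lambda)=-(-1)^\nu H_\nu^{(2)}(\lambda)$ gives $W_+^{(2)}=-W_-^{(1)}$. Thus $W$ has the same jump (4.4) as $Y\Psi$. Both have at most logarithmic singularities at $r$, so $Y\Psi W^{-1}$ is analytic in the disc.

Hankel's expansions [DLMF, §10.17] read
$$H_\nu^{(1,2)}(\lambda)\sim\sqrt{\frac2{\pi\lambda}}\;e^{\pm i(\lambda-\nu\pi/2-\pi/4)}(\mathsf p_\nu\pm i\mathsf q_\nu).$$
Here $\mathsf p_\nu=1+O(\lambda^{-2})$ is an even series in $1/\lambda$, and $\mathsf q_\nu=(4\nu^2-1)/(8\lambda)+\dots$ is an odd one. On $|z-r|=\delta$ it follows that
$$We^{i\varphi\sigma_3}N^{-1}\sim I+\sum_{k\ge1}\Delta^{[k]}.$$
In the basis $(v_{\rm ev},v_{\rm od})$ this series has the matrix $\begin{pmatrix}\mathsf p_0&i\mathsf q_0\\i\mathsf q_1&\mathsf p_1\end{pmatrix}$, and $\Delta^{[k]}$ denotes its $\lambda^{-k}$ term. Each $\Delta^{[k]}$ is meromorphic in $z$ in the disc, with a pole only at $r$. In particular,
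$$\Delta^{[1]}\mathbf a=\frac{i\varepsilon}{4t\lambda}\Big(\langle\mathbf a,v_{\rm ev}\rangle v_{\rm ev}+3\langle\mathbf a,v_{\rm od}\rangle v_{\rm od}\Big).\tag{5.7}$$
This has a simple pole at $z=r$, with residue $\Delta_r$ given by
$$\Delta_r\mathbf a=\frac i{4c_r}\langle\mathbf a,v_0\rangle v_0.\tag{5.8}$$

### 5.3 The error matrix

Put $R=Y\Psi W^{-1}$ in the discs and $R=TN^{-1}$ outside them. By §4.3, $R$ is analytic across $\Sigma$, including at $0$. It jumps only on the circles and on the parts of the vertical rays outside the discs. All jumps have determinant $1$, so $\det R=1$.

On the rays $z=r\pm ix$ with $x\ge\delta$, inequality (3.3) gives
$$\pm\operatorname{Im}\varphi\ge sx-O(1+x)\ge sx/2.\tag{5.9}$$
On the arcs of the circles that lie in $S^\pm$, we have $\pm\operatorname{Im}\varphi\ge\text{const}\cdot s$, because $\lambda=ct(1+O(\delta))$. So the jumps on the rays and the factor $Z$ on the circles contribute exponentially small terms.

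Standard small-norm theory [DKMVZ, §7] now gives
$$R=I+\sum_{k=1}^MR^{[k]}+O(s^{-M-1}),\qquad R^{[k]}=O(s^{-k}),$$
locally uniformly in $\Sigma$. The same expansion holds for the coefficient of $1/z$ at infinity and for derivatives at the endpoints. The terms are determined by $R^{[0]}=I$, by $R^{[k]}(\infty)=0$ for $k\ge1$, and by
$$R^{[k]}_{\rm out}-R^{[k]}_{\rm in}=\sum_{l=1}^kR^{[k-l]}_{\rm in}\Delta^{[l]}\tag{5.10}$$
on the circles. In particular,
$$R^{[1]}_{\rm out}=\sum_r\frac{\Delta_r}{z-r},\qquad R^{[1]}_{\rm in}=\sum_r\frac{\Delta_r}{z-r}-\Delta^{[1]}.\tag{5.11}$$

Now regard the phases $\phi_j$ in $N$ as independent variables, keeping $\lambda$ fixed. We need two properties.

**(a) Smoothness.** The matrix $s^kR^{[k]}$ is smooth in $(\Sigma,1/s,\phi)$, up to $1/s=0$, and is $\pi$-periodic in each $\phi_j$. A common shift of the $\phi_j$ multiplies $v$ by a diagonal matrix of determinant $1$, and conjugates $N$ and $R^{[k]}$ by it. This does not affect the resulting expansions of (4.3) and (4.6). So both derivatives of $\log F$ have complete expansions in powers of $s$, with coefficients that are smooth functions of $(\Sigma,V)\in\mathcal C\times\mathbb T^n$.

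**(b) Parity.** The substitution $\phi\to-\phi$ replaces $N$ by $\sigma_2N\sigma_2$ and $v(t)$ by $\varepsilon\sigma_2v(-t)$. Hence it replaces $\Delta^{[k]}$ by $(-1)^k\sigma_2\Delta^{[k]}\sigma_2$. By (5.10), $R^{[k]}$ transforms in the same way. In particular, $\operatorname{tr}\sigma_3R^{[2]}$ is an odd function of $V$.

## 6. The derivatives of $\log F$

Define
$$\Xi=\frac i8\sum_r\frac{D_r\Theta}{c_r}=\frac1{16\pi}\sum_r\frac{P(r)\cdot\nabla\Theta}{sp(r)+q(r)},$$
$$\mathcal M=\mathcal S-(\alpha^2+\kappa^2)\log(2s)+\log\frac{\theta(V)}{\theta(0)}-\frac18\sum_r\log\frac{c_r}2+\frac18\sum_{r<r'}\varepsilon_r\varepsilon_{r'}\log(r'-r)+\Xi,$$
and
$$H(s,\Sigma)=\log F(s\Sigma)-\mathcal M .$$
By (3.4), the two sums of logarithms in $\mathcal M$ add up to
$$-\frac18\sum_r\log|sp(r)+q(r)|+\frac14\sum_{j<k}\log\big[(a_k-a_j)(b_k-b_j)\big].\tag{6.1}$$

**Proposition 6.** Locally uniformly in $\Sigma$, we have $\partial_sH=O(s^{-2})$ and $\partial_rH=O(s^{-1})$. The coefficient of $s^{-2}$ in $\partial_sH$ is odd in $V$.

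*Proof.* **The derivative in $s$.** Let $N_1$ and $R_1$ be the coefficients of $1/z$ at infinity, so that $T_1=N_1+R_1$. From (5.1) and Lemma 4,
$$i\operatorname{tr}\sigma_3N_1=\Omega\cdot\nabla\Theta=\partial_s\Theta .$$
From (5.8) and (5.5),
$$i\operatorname{tr}\sigma_3\Delta_r=-\frac{(v_0)_1(v_0)_2}{2c_r}=-\frac18\partial_s\log c_r+\frac i{8c_r}\partial_sD_r\Theta .$$
Substituting into (4.6) gives the exact formula
$$\partial_sH=i\operatorname{tr}\sigma_3\Big(R_1-\sum_r\Delta_r\Big)+\frac i8\sum_r\frac{\partial_sc_r}{c_r^2}D_r\Theta .\tag{6.2}$$
Both terms are $O(s^{-2})$. The leading coefficient of the first is odd in $V$ by (b). The second term is odd because $\theta$ is even.

**The derivative in $r$.** By (5.6), $\mathbf F=\sqrt{2\pi\lambda/t}\;R\,\mathbf j$ near $r$, where
$$\mathbf j=J_0(\lambda)v_{\rm ev}+iJ_1(\lambda)v_{\rm od}=v_0+t^2\Big(v_2-\frac{c^2}4v_0+\frac{ic}2v_1\Big)+O(t^4).$$
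Let a dot denote $d/d(t^2)=\varepsilon\,d/dz$. Using (4.3), $\det R=1$ and (5.3), we get at $t=0$
$$\begin{aligned}\partial_r\log F&=ic\Big(\langle v_0,\dot{\mathbf j}\rangle+\langle v_0,R^{-1}\dot R\,v_0\rangle\Big)\\&=-\frac{\varepsilon c^2}4+\frac{i\varepsilon c}2D_r\Theta+ic\,\langle v_0,\dot R^{[1]}v_0\rangle+O(s^{-1}).\end{aligned}$$
Since $\Delta_rv_0=0$, formulas (5.7), (5.8) and (5.11) give $ic\,\langle v_0,\dot R^{[1]}v_0\rangle=\frac\varepsilon4X$, where
$$X=\sum_{r'\ne r}\frac c{c_{r'}}\frac{\langle v^r_0,v_0^{r'}\rangle^2}{(r-r')^2}-\frac34d_r+3\varepsilon\langle v_0,v_3\rangle+\langle v_0,v_2\rangle^2 .$$
Insert (5.3) and (5.4), and use $(D_r\Theta)^2=D_r^2\theta(V)/\theta(V)-D_r^2\Theta$. The result is
$$\begin{aligned}X={}&\Big(\frac{D_r^2\theta(V)}{\theta(V)}-\vartheta_r\Big)-\frac14\Big(\sum_{r'\ne r}\frac c{c_{r'}}\mathsf B[r,r']+3d_r+\frac{k_r}2-\vartheta_r\Big)\\&+\frac{k_r}2-\frac14\sum_{r'\in\partial\Sigma}\frac c{c_{r'}}D_rD_{r'}\Theta .\end{aligned}$$

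Multiply each of these four terms by $\varepsilon/4$.

1. The first, together with $\frac{i\varepsilon c}2D_r\Theta$, is $\partial_r\log(\theta(V)/\theta(0))$, by (3.6).
2. The second is $-\frac18\partial_r\sum_{r'}\log c_{r'}$, by (3.7).
3. The third is $\frac18\partial_r\sum_{r'<r''}\varepsilon_{r'}\varepsilon_{r''}\log(r''-r')$.
4. The fourth is $\partial_rV\cdot\nabla_V\Xi=\partial_r\Xi+O(s^{-1})$, by (3.5).

Finally, $-\varepsilon c^2/4=\partial_r\mathcal S$ by (3.5). Hence $\partial_r\log F=\partial_r\mathcal M+O(s^{-1})$. ∎

## 7. Integration to all orders

Under the dilation $\Sigma\to s\Sigma$:

- $\gamma_0$ is multiplied by $s^2$, and $\gamma_1$ and $\Omega$ by $s$;
- $\tau$ and the periods of $\eta$ are unchanged;
- $\ell_0$ decreases by $\alpha\log s$, and $\ell_\infty$ by $\kappa\log s$;
- $p(r)$ is multiplied by $s^{n+1}$, and $q(r)$ and $P(r)$ by $s^n$.

Together with (6.1), this shows that $V$, $\mathcal M$ and $H$ depend only on the point $\mathbf x=s\Sigma\in\mathcal C$.

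Say that a smooth function $h(\mathbf x,\mu)$ on $\mathcal C\times\mathbb T^n$ has *degree* $-k$ if it is homogeneous of degree $-k$ in $\mathbf x$. All expansions below are for $|\mathbf x|\to\infty$, uniformly on cones over compact subsets of $\mathcal C$. By (a) and Proposition 6,
$$dH\sim\sum_{k\ge2}h_k(\mathbf x,V(\mathbf x)),\tag{7.1}$$
where $h_k$ is a covector whose components have degree $-k$.

**Lemma 7.** There are a constant $H_\infty$, independent of $\Sigma\in\mathcal C$, and functions $H_k$ of degree $-k$ such that
$$H\sim H_\infty+\sum_{k\ge2}H_k(\mathbf x,V(\mathbf x)).$$

*Proof.* By (3.5), $\partial_r\Omega$ is a nonzero multiple of $P(r)$. The $P_j$ are linearly independent polynomials of degree less than $n$, so $d\Omega$ has rank $n$. Hence, locally uniformly in $\mathbf x$,
$$|\nu\cdot d\Omega|\ge\text{const}\cdot|\nu|\qquad(\nu\in\mathbb Z^n).\tag{7.2}$$
This bound takes the place of a Diophantine condition.

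Fix $\mathbf x$, and choose $s_l\to\infty$ with $V(s_l\mathbf x)\to\mu_0$ in $\mathbb T^n$. Then
$$V(s_l\mathbf x+\mathbf y)\to\mu_0+d\Omega(\mathbf x)\,\mathbf y$$
locally uniformly in $\mathbf y\in\mathbb R^{2n+2}$. These limits cover the torus. In particular, the coefficients of an expansion such as (7.1) are unique.

Suppose now that a function $\tilde H$ has an expansion of the form (7.1), with leading term $h$ of degree $-k\le-2$. We remove $h$ in two steps.

*The oscillating part.* The exact forms $s_l^k\,d\tilde H(s_l\mathbf x+\mathbf y)$ converge locally uniformly to $h(\mathbf x,\mu_0+d\Omega(\mathbf x)\mathbf y)$. This limit is therefore closed as a form in $\mathbf y$. For the Fourier coefficients of $h$, closedness means
$$\hat h(\mathbf x,\nu)\wedge(\nu\cdot d\Omega)=0 .$$
So for $\nu\ne0$ we can write $\hat h(\mathbf x,\nu)=2\pi i\,\hat U(\mathbf x,\nu)\,\nu\cdot d\Omega$. By (7.2), the function $U=\sum_{\nu\ne0}\hat U(\mathbf x,\nu)e^{2\pi i\nu\cdot\mu}$ is smooth, and it has degree $-k$. Let $\bar h(\mathbf x)$ be the mean of $h$ over the torus. Then $d[U(\mathbf x,V(\mathbf x))]$ equals $h-\bar h$ plus a term of degree $-k-1$.

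*The mean.* The exact forms $s^k\,d(\tilde H-U)(s\mathbf x)$ converge locally uniformly to $\bar h(\mathbf x)$. So $\bar h$ is closed. By Euler's identity,
$$\bar h=d\bar U,\qquad\bar U=\frac{\bar h(\mathbf x)\,\mathbf x}{1-k},$$
and $\bar U$ has degree $1-k$. The expansion of $d(\tilde H-U-\bar U)$ now starts in degree $-k-1$.

Apply this procedure to $H$ for $k=2,\dots,M+1$. The remainder has differential $O(|\mathbf x|^{-M-2})$. It therefore converges along each ray, with error $O(|\mathbf x|^{-M-1})$. Integrating along segments of the convex cone $\mathcal C$ shows that the limit is the same on all rays.

The only possible term of degree $-1$ is $-\bar h_2(\mathbf x)\mathbf x$. But $h_2(\Sigma,V)\Sigma$ is the coefficient of $s^{-2}$ in $\partial_sH$. It is odd in $V$ by Proposition 6, so its mean vanishes. ∎

Now expand (6.1) and $\Xi$ in powers of $1/s$, and use Lemma 7. This gives Theorem 1 with $(n+1)c_*+\mathcal G$ replaced by $H_\infty$. It remains to show that
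$$H_\infty=(n+1)c_*+\mathcal G.\tag{7.3}$$

## 8. The constant

Put $x_j=(j-m)L$ and $\Sigma_L=\bigcup_j(x_j-1,x_j+1)$. For $L>2$ this lies in $\mathcal C$. We let $L\to\infty$ first, and then $s\to\infty$.

### 8.1 The limit of $\mathcal M$

Let
$$y_j=\sqrt{(z-x_j)^2-1}\sim z,\qquad\rho_j=\prod_{k\ne j}\frac{z-x_k}{y_k},\qquad\mu_j=\frac{\rho_j\,dz}{y_j}=\prod_{k\ne j}(z-x_k)\,\frac{dz}y .$$
We have $\rho_j=1+O(L^{-2})$ for $|\operatorname{Re}z-x_j|\le L/2$. On the circle $|z-x_k|=2$ with $k\neq j$,
$$\mu_j=\big((x_k-x_j)^{-1}+O(L^{-2})\big)\,dy_k.$$
Hence $\oint_{A_k}\mu_j=2\pi i\,\delta_{jk}+O(L^{-2})$. Similarly, all $A$-periods of $z\mu_m$ are $O(L^{-2})$, and so are the $A_k$-periods of $\mu_m/z$ for $k\ne m$.

Solving the period conditions gives
$$\begin{aligned}dg&=z\mu_m+\sum_kO(L^{-2})\,\mu_k,\\ \eta&=\Big(\kappa-\frac\alpha{\rho_m(0)z}\Big)\mu_m+\sum_{k\ne m}O(L^{-2})(\mu_k-\mu_m),\\ 2\pi i\,\omega_j&=\mu_j-\mu_m+\sum_{k\ne m}O(L^{-2})(\mu_k-\mu_m),\end{aligned}\tag{8.1}$$
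where the coefficients $O(L^{-2})$ do not depend on $z$. We use (8.1) in three regions.

*At infinity,* $z\mu_m=(1+\frac{n+1}{2}z^{-2}+\dots)dz$ and $\mu_k=(z^{-1}+x_kz^{-2}+\dots)dz$. Hence $\gamma_0\to\frac{n+1}2$ and $\gamma_1\to-\alpha$.

*For $|z-x_j|\le3$,* we have, with analytic error terms,
$$y_j\frac{dg}{dz}=z-x_j+O(L^{-1}),\qquad y_j\frac\eta{dz}=\delta_{jm}\Big(\kappa-\frac\alpha z\Big)+O(L^{-1}),\qquad y_j\frac\omega{dz}=O(1).\tag{8.2}$$
So $c_{\pm1}\to\sqrt2\,(s-\alpha\pm\kappa)$, and $c_r\to\sqrt2\,s$ at the other endpoints. Also $\ell_0\to\pi\kappa/2-\alpha\log2$.

*On $E$,* the bounds $\int_E|\rho_j-1|\,dx=O(1)$ and $\rho_j=1+O(L^{-2})$ for $|x-x_j|\le L/2$ give
$$\int_E|\mu_j-dx/y_j|=O(L^{-1}),\qquad\int_E|\mu_j-\mu_m|=O(\log L).$$
Hence $\ell_\infty\to\kappa\log2-\pi\alpha/2$ and
$$\tau_{jk}=\frac i\pi(1+\delta_{jk})\log L+O(1).$$
It follows that $\theta\to1$ and $\nabla\theta\to0$ uniformly on $\mathbb R^n$.

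Finally, $\sum_{r<r'}\varepsilon_r\varepsilon_{r'}\log(r'-r)\to-(n+1)\log2$. Collecting terms, for fixed large $s$,
$$\begin{aligned}\lim_{L\to\infty}\mathcal M(s,\Sigma_L)={}&-\frac{n+1}2s^2+2\alpha s-\Big(\frac n4+\alpha^2+\kappa^2\Big)\log s\\&-2\alpha^2\log2-\frac18\log\big((s-\alpha)^2-\kappa^2\big).\end{aligned}\tag{8.3}$$

### 8.2 The limit of the determinant

Fix $s$, and identify each component of $\Sigma_L$ with $(-1,1)$. For $j\ne m$, uniformly for complex $|x|\le2$,
$$f(x_j+x)=e^{-i\xi(sx_j)\sigma_3}\Big[\binom{e^{-isx}}{e^{isx}}+O(L^{-1})\Big].$$
Since $\xi(sx_j)$ is real, the $j$-th diagonal block of $K_s$ converges uniformly to $\sin s(x-x')/(\pi(x-x'))$. The $m$-th diagonal block does not depend on $L$. The off-diagonal blocks have Hilbert–Schmidt norm $O(L^{-1})$.

Convergence in Hilbert–Schmidt norm, together with convergence of traces, implies convergence of determinants. Writing $F_{\sin}$ for the sine kernel determinant, we get
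$$F(s\Sigma_L)\to F((-s,s))\,F_{\sin}((-s,s))^n .$$
By (1.1) and (8.3),
$$\lim_{L\to\infty}H(s,\Sigma_L)=(n+1)c_*+\mathcal G+O(s^{-1}).\tag{8.4}$$

### 8.3 Exchanging the limits

We claim that $\partial_sH(s,\Sigma_L)=O(s^{-2})$ uniformly for $L\ge L_0$ and $s\ge s_0$, with $s_0$ independent of $L$. We check that each ingredient of (6.2) and of the small-norm estimate is uniform in $L$.

1. **Local data.** By (8.2), one value of $\delta$ works for all large $L$. Uniformly in $L$ we have $\lambda=c_rt(1+O(t^2))$, $c_r\asymp s$, $\partial_sc_r=O(1)$ and $\omega[r]=O(1)$. Also $\nabla\Theta=O(1)$ by §8.1.

2. **The rays.** By (8.1), $\eta/dz$ is uniformly bounded on the rays outside the discs. Together with (3.3) and (8.2), this makes (5.9) uniform.

3. **The global parametrix.** Let $N_{(j)}$ be the solution of §5.1 for the single interval $(x_j-1,x_j+1)$ with phase $\phi_j$. It is bounded away from its endpoints, and it is $I+O(|z-x_j|^{-1})$ at infinity, uniformly for real $\phi_j$.

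   Consider the function equal to $NN_{(j)}^{-1}$ for $|z-x_j|<L/3$, and to $N$ outside these discs. It is analytic off the circles $|z-x_j|=L/3$, and its jumps there are $I+O(L^{-1})$. After the rescaling $z\to z/L$ the circles are fixed, so this function is $I+O(L^{-1})$. Hence $N$ and $N^{-1}$ are uniformly bounded on the jump contour of $R$. By (5.2), $v$ is uniformly bounded on the circles $|z-r|=\delta$.

4. **The Cauchy operator.** The jump contour of $R$ consists of $n+1$ horizontal translates of a fixed contour. Between two vertical lines, the Cauchy operator is a Fourier multiplier of norm at most $1$. The remaining blocks between different translates have Hilbert–Schmidt norm $O(L^{-1/2})$. So the Cauchy operator is uniformly bounded on $L^2$.

It follows that $R_1-\sum_r\Delta_r=O(s^{-2})$ uniformly in $L$, and (6.2) proves the claim.

Integrating from $s$ to $\infty$ gives
$$|H(s,\Sigma_L)-H_\infty|\le\frac{\text{const}}s,$$
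with a constant independent of $L$. By Lemma 7, $H_\infty$ does not depend on $L$ either. Let $L\to\infty$, use (8.4), and then let $s\to\infty$. This gives (7.3) and completes the proof of Theorem 1. ∎
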